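\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Nash}{\tilde{\Omega}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Res}{Res}

\title{Local Euler obstructions and dual degrees of normal surfaces}
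\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use Bogomolov instability of the Nash sheaf to prove that the dual variety of a normal projective surface of degree $d$ has degree at least $d$, unless the surface is a cone or the Veronese surface. This extends Marchionna's inequality for smooth surfaces to arbitrary normal singularities. For surfaces not ruled by lines we obtain the bound $3d/2-5$. As an application we get a sharp bound for the sum of the local Euler obstructions. We also determine the dual defect of every weighted projective space, which gives a counterexample to a conjecture by N{\o}dland.
\end{abstract}

\maketitle

\smallskip
\noindent\textbf{Keywords.} dual varieties, local Euler obstruction, normal surfaces, Nash blowup, Bogomolov instability, weighted projective spaces

\section{Introduction}

The local Euler obstruction $\Eu$ of MacPherson \cite{Mac} measures how the singularities of a complex projective variety affect the degree of its dual variety. Let $X\subset\p^N$ be a normal surface of degree $d$ and sectional genus $g$. Its \emph{class} $\delta$ is the degree of $X^\vee$ if this is a hypersurface, and $0$ otherwise. One has
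\begin{equation}\label{classformula}
\delta=d+\chi(X)+4(g-1)-\sum_{p\in X}\bigl(1-\Eu(p)\bigr),
\end{equation}
where $\chi(X)$ is the topological Euler characteristic. Every singular point lowers the class, and the formula does not say how much the singular points can lower it together.

For smooth surfaces the lower bound is classical. Marchionna \cite{Mar} proved that $\delta\geq d$ except for the plane and the Veronese surface, and Gallarati \cite{Gal} proved that $\delta=d$ only for scrolls. For refinements, all for smooth surfaces, see \cite{LT}, \cite{FuI} and the references there. For toric varieties Matsui and Takeuchi \cite{MT} made the formula for the dual degree combinatorial. N{\o}dland \cite[Section 7]{Nod} estimated its terms for normal toric surfaces, and recovered the fact that $\delta>0$ unless $X$ is a cone.

In this article we show that Marchionna's inequality holds for all normal surfaces, whatever their singularities. By Theorem \ref{main} and Theorem \ref{gap} we have
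\begin{align*}
\delta&\geq d &&\text{unless $X$ is a cone or the Veronese surface},\\
\delta&\geq \tfrac32d-5 &&\text{unless $X$ is ruled by lines}.
\end{align*}
Gallarati's characterization of scrolls remains true for $d\geq 9$, but it fails in small degree, for instance for Kummer quartics. Normality cannot be dropped: the dual of a smooth surface of degree $n$ in $\p^3$ has degree $n(n-1)^2$ and class $n$.

The proof rests on a Bogomolov inequality for the Nash sheaf. The idea of bounding singularities through Chern numbers of sheaves of logarithmic forms is due to Miyaoka \cite{Miy84}, and it was developed for normal surfaces by Wahl \cite{Wahl}. Their inequalities require positivity of the log canonical class. This is not available here, and much of the work concerns the surfaces for which the Bogomolov inequality fails.

In Section 2 we express $\delta-d$ through the discriminant of the Nash sheaf and the number of pinch points of a general projection.

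In Section 3 we bound the number of pinch points from below.

In Section 4 we bound the class of a surface which has a pencil of rational curves with at most one base point.

In Section 5 we prove that such a pencil exists whenever the discriminant is negative.

In Section 6 we prove the two inequalities and give examples. Weighted projective planes show that the coefficient $3/2$ cannot be raised above $7/4$. We do not determine the optimal coefficient.

In Section 7 we turn to higher dimensions. N{\o}dland \cite[Section 7]{Nod} conjectured that the dual defective weighted projective spaces are cones. We compute the defect in terms of the weights. The conjecture holds if the singularities are isolated or if one weight is $1$, but it fails for $\p(2,2,3,3)$.

\section{The local Euler obstruction and the Nash sheaf}

We work over $\C$. Until Section 7, $X\subset\p^N$ is an irreducible normal surface. A plane counts as a cone, and \emph{the Veronese surface} means $(X,\cO_X(1))\simeq(\p^2,\cO(2))$. We write line bundles additively.

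We call a resolution $\pi\colon S\to X$ \emph{good} if it factors through the Nash blowup, its reduced exceptional divisor $E$ has simple normal crossings, and $\mathfrak m_p\cO_S=\cO_S(-Z_p)$ is invertible for all $p\in\pi(E)$. We allow $\pi(E)$ to contain smooth points. Every resolution is dominated by a good one, and blowing up a point of $S$ preserves goodness.

On a good resolution the Nash sheaf $\Nash$ is the image of $\pi^*\Omega^1_X\to\Omega^1_S$. It is locally free of rank $2$. Let $H=\pi^*\cO_X(1)$ and set
\[
\hat K=c_1(\Nash),\qquad k=\hat K\cdot H=K_S\cdot H=2g-2-d,\qquad \Delta=4c_2(\Nash)-\hat K^2 .
\]
The numbers $k$ and $\Delta$ do not depend on $S$. Being a quotient of the pullback of $\Omega^1_{\p^N}(2)$, the bundle $\Nash(2H)$ is globally generated. In particular $\hat K$ is $\pi$-nef. By MacPherson's theorem \cite{Mac},
\[
c_2(\Nash)=\chi(X)-\sum_{p}\bigl(1-\Eu(p)\bigr).
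\]

The embedded tangent planes and their limits $T_s$, $s\in S$, correspond to a rank $3$ quotient $\cP$ of $\cO_S^{N+1}$, which is an extension
\[
0\to\Nash(H)\to\cP\to\cO_S(H)\to0 .
\]
The class is $\delta=c_2(\cP)$ by \cite{Pie}, so
\begin{equation}\label{delta}
\delta=c_2(\Nash)+2k+3d .
\end{equation}
This is \eqref{classformula}. We also set $\nu=c_1(\cP)^2-c_2(\cP)$. If $X$ is smooth and $N\geq4$, this is the number of pinch points of a general projection to $\p^3$. Substituting $\delta+\nu=\hat K^2+6k+9d$ and \eqref{delta} into the definition of $\Delta$, we get
\begin{equation}\label{key}
3(\delta-d)=\nu+2k+\Delta .
\end{equation}
All these numbers depend only on the pair $(X,\cO_X(1))$. From now on we therefore assume that $X$ is embedded by the complete linear system.

We will need to compare $\Nash$ with logarithmic forms. Set
\[
Z=\sum_pZ_p,\qquad \cE=\Omega^1_S(\log E)(-Z).
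\]

\begin{lemma}\label{du}
We have $\Nash\subset\cE$. If $u$ is a general affine linear function vanishing at $p\in\pi(E)$, then $du$, as a section of $\cE$, has no zeros on $\pi^{-1}(p)$.
\end{lemma}

\begin{proof}
Near $\pi^{-1}(p)$ the sheaf $\Nash$ is generated by differentials of sections of $\cO_S(-Z)$, and these lie in $\cE$. By Bertini's theorem the divisor of $u$ is $Z_p+B$, where $B$ meets $E$ transversally at smooth points of $E$. At a point of $\pi^{-1}(p)$ outside $B$, the function $u$ generates $\cO_S(-Z)$ and $du/u$ is a logarithmic form with nonzero residue. At a point on $B$ there are coordinates with $E=\{x=0\}$ and $u=x^my$. Then $du=x^m(dy+my\,dx/x)$.
\end{proof}

\section{Pinch points}

Cartisano and Patel \cite{CP} used inner projections to prove $\nu\geq 2N-6$ for smooth surfaces. We need twice this bound, and we need it for singular surfaces. We use the following theorem of C.~Segre, see \cite{MP}: a nondegenerate irreducible surface in $\p^n$, $n\geq4$, with a $2$-dimensional family of irreducible plane curves is the Veronese surface or a projection of it. In particular its general hyperplane section is rational.

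\begin{lemma}\label{pinch}
If $g\geq1$ and $X$ is not ruled by lines, then $\nu\geq4(N-3)$.
\end{lemma}

\begin{proof}
Let $\mathbb T=\{(s,z)\in S\times\p^N \mid z\in T_s\}$, and let $\xi$ be the pullback of the hyperplane class by $z$. Then $\xi$ is globally generated and $\nu=\xi^4\geq 0$, so we may assume $N\geq4$.

Choose general points $y_1,\dots,y_{N-3}\in X$. The preimage in $\mathbb T$ of their span is the zero scheme of four sections of $\xi$, and it contains the points $(y_i,y_i)$. By \cite[Thm.~12.2]{Ful}, $\xi^4$ is at least the sum of the multiplicities of its isolated points. By symmetry it is enough to show that $(y_1,y_1)$ is isolated and has multiplicity at least $4$.

Project successively from $y_2,\dots,y_{N-3}$. Each projection is birational, by the trisecant lemma, and preserves the geometric genus of a general hyperplane section. Thus none of the surfaces obtained has a $2$-dimensional family of irreducible plane curves. None of them is ruled by lines either. Indeed, suppose a surface is not ruled by lines, but its projection from a general point $y$ is. Then it is covered by plane curves which are not lines, and whose planes contain $y$. These curves must vary with $y$, so they form a family of dimension at least $2$.

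Let $Y\subset\p^4$ be the last surface and $y\in Y$ the image of $y_1$. We claim that $y\in T_xY$ for only finitely many smooth points $x$. If not, the incidence variety $\{(x,y)\in Y_{\rm sm}\times Y\mid y\in T_xY\}$ has a $3$-dimensional component dominating the second factor. It also dominates the first, since $Y$ is not a plane. Then the general tangent plane contains a curve of $Y$, and these curves cover $Y$. They are not lines, so they span the tangent planes. As $Y$ is not developable, they form a $2$-dimensional family, which is a contradiction.

Near $(y_1,y_1)$ the projection identifies $\mathbb T$ with the family of tangent planes of $Y$. Write $Y$ near $y=0$ as the graph of a germ $\varphi\colon(\C^2,0)\to(\C^2,0)$ of order at least $2$. The points of the tangent planes are $(x+v,\varphi(x)+d\varphi_x(v))$. Our four equations thus become
\[
v=-x,\qquad \varphi(x)-d\varphi_x(x)=0 .
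\]
The last two have order at least $2$, and by the claim $x=0$ is an isolated solution. Its multiplicity is therefore at least $4$.
\end{proof}

\begin{corollary}\label{nu2k}
Assume $g\geq1$ and that $X$ is not ruled by lines. Then $\nu+2k\geq2d-16$ if $\chi(\cO_X)\geq0$, and $\nu+2k\geq2d-12$ if $\chi(\cO_X)\geq1$.
\end{corollary}

\begin{proof}
This is clear if $k\geq d$. If $k<d$, then $h^2(\cO_X(1))=h^0(\omega_X(-1))=0$. Hence
\[
N+1\geq\chi(\cO_X(1))=\chi(\cO_X)+\frac{d-k}2,
\]
and Lemma \ref{pinch} gives $\nu+2k\geq2d-16+4\chi(\cO_X)$.
\end{proof}

\section{Pencils of rational curves}

Let $\pi\colon S\to X$ be a good resolution, and let $f\colon S\to C$ be a morphism onto a smooth curve of genus $q$, with general fibre $F\simeq\p^1$. Set
\[
a=H\cdot F,\qquad h=E\cdot F .
\]
Thus $a$ is the degree of a general member of the pencil, and $h$ is the number of its branches at the base points. Let $K_f$ be the canonical class of the foliation by the fibres, that is, the dual of the sheaf of vector fields tangent to them. Let $E_{\rm hor}$ be the sum of the components of $E$ which dominate $C$.

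\begin{lemma}\label{forms}
\begin{enumerate}
\item If $h\geq2$, then a positive multiple of $K_f+E_{\rm hor}$ is effective.
\item We have $K_f\cdot H\geq-d/a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a coordinate on the geometric generic fibre. For two distinct points $\alpha,\beta$ of this fibre set
\[
\omega_{\alpha\beta}=\frac{dx}x=\frac{(\alpha-\beta)\,dz}{(z-\alpha)(z-\beta)},\qquad x=\frac{z-\alpha}{z-\beta}.
\]
This form is independent of $z$. A Galois invariant product of $r$ such forms is a rational section of $rK_f$.

Such a section has no pole along a component $\Gamma$ of a fibre. Indeed, let $v$ be a vector field generating the foliation at a general point of $\Gamma$; it is tangent to $\Gamma$. Pass to a finite cover on which the functions $x$ are defined. Over a general point of $\Gamma=\{t=0\}$ the cover is obtained by taking a root of $t$. So $v$ lifts to a regular vector field tangent to the preimage of $\Gamma$, and $v(x)/x$ is regular there.

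For (1), take the product of the $\omega_{\alpha\beta}$ over all ordered pairs of distinct points of $E_{\rm hor}$. This shows that $h(h-1)K_f+2(h-1)E_{\rm hor}$ is effective, and $2\leq h$.

For (2), let $B_1,B_2\in|H|$ be general. They meet in $d$ points, all on smooth fibres. Let $\omega$ be the product of the $\omega_{\alpha\beta}$ with $\alpha\in B_1$ and $\beta\in B_2$. Near a smooth fibre choose a trivialization in which $B_1,B_2$ have monic equations $b_1(z),b_2(z)$. Then
\[
\omega=\pm\Res(b_1,b_2)\,(b_1b_2)^{-a}(dz)^{a^2}.
\]
The order of the resultant is the number of points of $B_1\cap B_2$ on this fibre. Hence $a^2K_f+2aH-dF$ is numerically equivalent to an effective divisor. Intersecting with $H$ gives $a^2K_f\cdot H+ad\geq0$.
\end{proof}

\begin{definition}
We say that the pencil $f$ is \emph{special} if $h\leq1$. In this case we set $\tau=(2-h)/a$.
\end{definition}

Let $L\subset\Nash$ be the saturated line bundle which generically equals $f^*\Omega^1_C$. After further blowups, which do not change $a$ or $h$, we have an exact sequence of vector bundles
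\begin{equation}\label{LM}
0\to L\to\Nash\to M\to0 .
\end{equation}
Here $M$ is the image of $\Nash$ in $\cO_S(K_f)$. It agrees with $K_f$ outside $E$, so
\begin{equation}\label{MH}
M\cdot H=K_f\cdot H\geq-d/a .
\end{equation}

\begin{proposition}\label{pencil}
Assume $X$ is not ruled by lines and has a special pencil. Then
\[
\delta-d\geq
\begin{cases}
d/2 & \text{if } q\geq1,\\
(a-1)(\tau d-4) & \text{if } q=0.
\end{cases}
\]
\end{proposition}

\begin{proof}
Set $G=M+2H$ and $T=(M+H)\cdot H$. The class $G$ is nef, since it is a quotient of $\Nash(2H)$. From $M\subset\cO_S(K_f)$ and \eqref{MH} we get
\[
0\leq G\cdot F\leq2a-2,\qquad T\geq\frac{a-1}a\,d .
\]
Since $a\geq2$, it is enough to prove that
\begin{equation}\label{target}
\delta-d\geq(2-h)T+(2q-2)\,G\cdot F .
\end{equation}
We have $c_2(\Nash)=L\cdot M$ and $k=(L+M)\cdot H$, so \eqref{delta} reads
\[
\delta-d=2T+G\cdot L .
\]

If $h=0$, then $f$ descends to a morphism $X\to C$, because $X$ is normal. Hence $f^*\Omega^1_C\subset\Nash$, the class $L-f^*K_C$ is effective, and \eqref{target} follows.

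If $h=1$, let $p=\pi(E_{\rm hor})$. Comparing subsheaves of the sheaf of rational forms, write
\[
L=f^*K_C-Z_p+\sum_\Gamma c_\Gamma\Gamma .
\]
We claim that for every curve $\Gamma$ either $c_\Gamma\geq0$ or $G\cdot\Gamma=0$. Since $f$ descends to $X\setminus\{p\}$, we may assume $\Gamma\subset\pi^{-1}(p)$. Near $\Gamma$ both $L$ and $f^*\Omega^1_C(-Z_p)$ lie in $\cE$. If $L$ is saturated in $\cE$ at the generic point of $\Gamma$, then $c_\Gamma\geq0$. Otherwise the map $L|_\Gamma\to\cE|_\Gamma$ is zero. By Lemma \ref{du} the section $du$ of $\Nash$ then lies outside $L$ at every point of $\Gamma$. It trivializes $M|_\Gamma$, so $G\cdot\Gamma=0$. This proves the claim, and we get
\[
G\cdot L\geq(2q-2)\,G\cdot F-M\cdot Z_p .
\]

It remains to see that $M\cdot Z_p\leq T$. Let $B\in|H-Z_p|$ be the strict transform of a general hyperplane section through $p$. Since $X$ is not a cone, $B$ is irreducible and $B^2>0$, so $B$ is not contained in a fibre. The differentials of the local equations of the hyperplane glue to a section of $\Nash(H)|_B$, and its image in $(M+H)|_B$ is nonzero. Thus
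\[
0\leq(M+H)\cdot(H-Z_p)=T-M\cdot Z_p . \qedhere
\]
\end{proof}

\section{Instability of the Nash sheaf}

We call a class $D$ on a smooth projective surface \emph{positive} if $D^2>0$ and $D$ has positive degree on ample classes. A positive class is big, and has positive intersection with every nonzero nef class. We use three known theorems.

\begin{enumerate}
\item[(B)] If $V$ is a rank $2$ bundle on a smooth projective surface and $4c_2(V)<c_1(V)^2$, then there is a saturated line bundle $L\subset V$ with $2L-c_1(V)$ positive \cite{Bog}.
\item[(BS)] If $(X',E')$ is a projective $\Q$-factorial log canonical surface pair with $E'$ reduced, then no reflexive rank $1$ subsheaf of $\Omega^{[1]}_{X'}(\log E')$ is big \cite[Thm.~7.2]{GKKP}.
\item[(M)] A foliation on a smooth projective surface whose canonical class is not pseudoeffective is birational to a fibration in rational curves \cite{Miy87}, \cite[Ch.~7]{Bru}.
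\end{enumerate}

\begin{theorem}\label{unstable}
A normal projective surface satisfies
\[
\hat K^2\leq4\Bigl(\chi(X)-\sum_p\bigl(1-\Eu(p)\bigr)\Bigr)
\]
unless it has a special pencil. More precisely, if $\Delta<0$, then there is a special pencil with
\begin{equation}\label{Dbound}
\Delta\geq-2\tau k-(1+2h)\tau^2d .
\end{equation}
\end{theorem}

\begin{proof}
Assume $\Delta<0$. By (B) there is a saturated line bundle $L\subset\Nash$ with $2L-\hat K$ positive. It defines a foliation $\cF$ on $S$.

\emph{Step 1: enlarging the Nash sheaf.}
Set $W=c_1(\cE)=K_S+E-2Z$. By Lemma \ref{du}, near $E$ we have an exact sequence
\[
0\to\cO\xrightarrow{\,du\,}\cE\to\cO(W)\to0 .
\]
For an effective divisor $R$ supported on $E$, let $\cE_R$ be the kernel of $\cE\to\cO_R(W)$. It is locally free, with total Chern class $c(\cE)(1+W-R)/(1+W)$. Hence
\begin{equation}\label{ER}
c_1(\cE_R)=W-R,\qquad c_2(\cE_R)=c_2(\cE).
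\end{equation}
Since $\Nash$ contains $du$, we have $\Nash=\cE_{R_1}$, where $\det\Nash=(\det\cE)(-R_1)$. In particular $c_2(\Nash)=c_2(\cE)$. This is a form of Gonz\'alez-Sprinberg's formula for the local Euler obstruction \cite{GS}.

Run the minimal model program for $(S,E)$ over $X$. It gives a birational morphism $\phi\colon S\to X'$ such that $(X',E')$, with $E'=\phi_*E$, is $\Q$-factorial and log canonical, $K_{X'}+E'$ is nef over $X$, and
\[
K_S+E=\phi^*(K_{X'}+E')+R_2
\]
for an effective $\phi$-exceptional $\Q$-divisor $R_2$. Both $W-R_1=\hat K$ and $W-R_2=\phi^*(K_{X'}+E')-2Z$ are $\pi$-nef.

Let $R$ be the coefficientwise minimum of $R_1$ and $R_2$. Then $W-R$ is also $\pi$-nef. Indeed, given a component $\Gamma$ of $E$, choose $i$ such that $R_i-R$ does not contain $\Gamma$; then $(W-R)\cdot\Gamma\geq(W-R_i)\cdot\Gamma\geq 0$. It follows that
\[
(W-R)^2-\hat K^2=(R_1-R)\cdot(W-R+\hat K)\geq0 .
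\]

Choose a generically finite morphism $\rho\colon\hat S\to S$ from a smooth projective surface such that $\rho^*R$ is integral. Let $\cG$ be the kernel of $\rho^*\cE\to\cO_{\rho^*R}(\rho^*W)$. Then $\rho^*\Nash\subset\cG\subset\rho^*\cE$, and computing as in \eqref{ER} we find
\[
4c_2(\cG)-c_1(\cG)^2=(\deg\rho)\bigl(4c_2(\Nash)-(W-R)^2\bigr)\leq(\deg\rho)\Delta<0 .
\]

\emph{Step 2: the foliation is a special pencil.}
By (B) there is a line bundle $\hat L\subset\cG$ with $2\hat L-\rho^*(W-R)$ positive. Both $\hat L$ and $\rho^*L$ have degree greater than $\frac12c_1(\cG)\cdot\rho^*H$ on the nef class $\rho^*H$. Hence the map $\hat L\otimes\rho^*L\to\det\cG$ is zero, and the two subsheaves agree generically.

Let $L'$ be the saturation of $L$ in $\Omega^1_S(\log E)$. Then $\hat L\subset\rho^*(L'-Z)$ outside the preimage of a finite set. Pushing forward by $\rho$, we see that
\[
2(L'-Z)-(W-R)=L'-M'+R,\qquad\text{where } M'=K_S+E-L',
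\]
is big. Since $R\leq R_2$ is $\phi$-exceptional, $\phi_*L'-\phi_*M'$ is big. But $\phi_*L'$ is not big, by (BS). Therefore $M'$ is not pseudoeffective.

The class $L'$ is the conormal class of $\cF$ plus the invariant components of $E$. So $M'$ is $K_\cF$ plus the components of $E$ which are not invariant. In particular $K_\cF$ is not pseudoeffective. By (M), on some blowup of $S$ the foliation is given by a fibration $f$ in rational curves. On this blowup $K_f+E_{\rm hor}$ is not pseudoeffective, since its image on $S$ is $M'$. Lemma \ref{forms}(1) now shows that $h\leq1$.

\emph{Step 3: the bound.}
Replace $S$ by a blowup on which we have \eqref{LM}, and set $D=L-M$. Then $D^2=-\Delta>0$, and $D\cdot H>0$ is unchanged by the blowups. So $D$ is positive and $D\cdot F>0$.

We claim that $D\cdot F=2-h$. If $h=0$, then $F$ is disjoint from $E$, so $L\cdot F=0$ and $M\cdot F=-2$. If $h=1$, let $m$ be the coefficient of $E_{\rm hor}$ in $Z$. The inclusion $L\subset\cE$ gives $L\cdot F\leq-m$. The restriction of $du$ to $F$ vanishes to order $m-1$ at $F\cap E$, so $M\cdot F=-1-m$. Thus $0<D\cdot F\leq1$, which proves the claim.

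Hence $(D-\tau H)\cdot F=0$, and $(D-\tau H)^2\leq0$ by the Hodge index theorem. By \eqref{MH} we have $D\cdot H=k-2M\cdot H\leq k+2d/a$. Therefore
\[
-\Delta=D^2\leq2\tau\Bigl(k+\frac{2d}a\Bigr)-\tau^2d=2\tau k+(1+2h)\tau^2d . \qedhere
\]
\end{proof}

\section{The degree of the dual variety}

\begin{theorem}\label{main}
Let $X$ be a normal projective surface of degree $d$ which is neither a cone nor the Veronese surface. Then $X^\vee$ is a hypersurface of degree $\delta\geq d$. For $d\geq9$ equality holds if and only if $X$ is ruled by lines.
\end{theorem}

\begin{theorem}\label{gap}
If a normal projective surface of degree $d$ is not ruled by lines, then $\delta\geq\frac32d-5$.
\end{theorem}

We first collect what the previous sections give.

\begin{lemma}\label{cases}
Assume that $X$ is not ruled by lines, $g\geq1$ and $d\geq5$. Then at least one of the following holds.
\begin{enumerate}
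\item[(i)] $\delta-d\geq\min(d/2,\,d-4)$.
\item[(ii)] $3(\delta-d)\geq\max(-2,\,2d-16)$.
\item[(iii)] There is a special pencil with $a\geq2$ and $\tau\leq2/3$ such that
\begin{align}
\delta-d&\geq(a-1)(\tau d-4),\label{A}\\
3(\delta-d)&\geq2d-12-\psi,\qquad\text{where } \psi=\tau\bigl(2d-16+(1+2h)\tau d\bigr).\label{Bb}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
If there is a special pencil with $q\geq1$, or one with $h=0$ and $a=2$, then Proposition \ref{pencil} gives (i). So assume that every special pencil has $q=0$ and $\tau\leq2/3$.

If $S$ is not birationally ruled, then $k\geq0$ and $\chi(\cO_X)\geq\chi(\cO_S)\geq0$. Also $\Delta\geq0$ by Theorem \ref{unstable}. Then \eqref{key}, Lemma \ref{pinch} and Corollary \ref{nu2k} give (ii).

Suppose $S$ is birationally ruled. If $h^1(\cO_X)>0$, then $\operatorname{Pic}^0(X)$ is a nonzero abelian variety, since $X$ is normal, and $X$ has a nonconstant morphism to its dual. The Stein factorization is then a special pencil with $h=0$ and $q\geq1$, which we have excluded. Thus $\chi(\cO_X)\geq1$ and $\nu+2k\geq2d-12$. If $\Delta\geq0$ we again get (ii).

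If $\Delta<0$, take the pencil from Theorem \ref{unstable}. Proposition \ref{pencil} gives \eqref{A}. By \eqref{key} and \eqref{Dbound},
\[
3(\delta-d)\geq(1-\tau)(\nu+2k)+\tau\nu-(1+2h)\tau^2d .
\]
So \eqref{Bb} follows from the inequality
\[
(1-\tau)(\nu+2k)+\tau\nu\geq(1-\tau)(2d-12)+4\tau .
\]
For $N\geq4$ this holds because $\nu\geq4$. For $N=3$ it holds because $k=d(d-4)\geq d$ and $12(1-\tau)\geq4\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $\delta=0$ only for developable surfaces, that is, for cones and tangent surfaces of nonplanar curves. The latter are not normal, so $\delta>0$.

Suppose $X$ is ruled by lines. As it is not developable, the tangent hyperplanes in a general pencil are those which contain a ruling. These correspond to the $d$ points where $X$ meets the axis of the pencil, so $\delta=d$. Assume from now on that $X$ is not ruled by lines. A normal surface with $g=0$ has $h^1(\cO_X)=0$, so it is of minimal degree, and is ruled by lines or is the Veronese surface. Hence $g\geq1$ and $d\geq3$.

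By the duality of polar degrees \cite{Pie}, a general plane section of $X^\vee$ has the same class as a general hyperplane section of $X$, namely $2d+2g-2$. Thus $\delta(\delta-1)\geq2d$. This gives $\delta\geq d$ for $d=3,4$.

Let $d\geq5$. Since $\delta-d$ is an integer, we must show that $3(\delta-d)>-3$, and that $\delta-d>0$ if $d\geq9$. This is clear in cases (i) and (ii) of Lemma \ref{cases}. In case (iii) we may assume $\tau d\leq4$, by \eqref{A}, and we use \eqref{Bb}.

If $h=0$, then $3(\delta-d)\geq(1-\tau)(2d-12)$.

If $h=1$ and $a=2$, then $d\leq8$ and $3(\delta-d)\geq d/4-4>-3$.

If $h=1$ and $a\geq3$, then $\psi\leq\tau(3d-16)$. So $3(\delta-d)\geq-2$ for $d=5$, and $3(\delta-d)\geq d-20/3$ for $d\geq6$.

In each case both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
The Veronese surface has $d=4$ and $\delta=3$. By Theorem \ref{main} we may therefore assume $d\geq11$, and then $g\geq1$. Cases (i) and (ii) of Lemma \ref{cases} give $\delta-d\geq d/2-5$ at once.

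In case (iii) it is enough to show either that the right-hand side of \eqref{A} is at least $d/2-5$, or that
\[
\psi<\frac{d+9}2 .
\]
Indeed, in the second case \eqref{Bb} shows that the integer $2\delta-3d$ is greater than $-11$.

Let $h=0$. If $d\geq3a$, then
\[
(a-1)(\tau d-4)-\Bigl(\frac d2-4\Bigr)=\frac{(3a-4)d}{2a}-4a+8\geq\frac a2+2>0 .
\]
If $d<3a$, then $\tau<6/d$, so $\psi<12-60/d<(d+9)/2$.

Let $h=1$. Then
\[
(a-1)(\tau d-4)-\Bigl(\frac d2-4\Bigr)=\frac{(a-2)(d-8a)}{2a}.
\]
This is at least $-1$ if $a=2$, if $d\geq8a$, or if $a=3$ and $d\geq18$. If $a=3$ and $d\leq17$, then $\psi=d-16/3<(d+9)/2$. Finally, if $a\geq4$ and $d<8a$, then $\psi<\tau(2d+8)\leq d/2+2$.
\end{proof}

In terms of the singular points, Theorem \ref{main} says the following.

\begin{corollary}\label{sumEu}
If $X$ is a normal projective surface of sectional genus $g$ which is neither a cone nor the Veronese surface, then
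\[
\sum_{p\in X}(\mult_pX-1)\leq\sum_{p\in X}\bigl(1-\Eu(p)\bigr)\leq\chi(X)+4(g-1).
\]
\end{corollary}

\begin{proof}
The second inequality follows from \eqref{classformula}. At an isolated singularity $\Eu(p)$ is the Euler characteristic of the complex link. So $1-\Eu(p)$ is the Milnor number of a general hyperplane section through $p$. This is a reduced curve singularity, whose Milnor number is at least its multiplicity minus one.
\end{proof}

\begin{example}
The toric cubic $xyz=w^3$ has three singular points of type $A_2$, and the toric quartic $x_0^2=x_1x_2=x_3x_4$ has four nodes. In both cases $g=1$ and all torus fixed points have $\Eu=0$, so $\delta=d$.

A Kummer quartic has $16$ nodes, $\chi(X)=8$ and $g=3$, so $\delta=d=4$. Here $\hat K^2=-32$ and $c_2(\Nash)=-8$, so the first inequality of Theorem \ref{unstable} is also sharp.

These three surfaces are not ruled by lines, and for each of them both inequalities of Corollary \ref{sumEu} are equalities. We have not classified the surfaces with $\delta=d\leq8$.
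\end{example}

\begin{example}
Embed $\p(1,1,m)$ by $\cO(2m)$, that is, by the triangle with vertices $(0,0)$, $(2m,0)$, $(0,2)$. This surface contains no lines. We have $d=4m$ and $g=m-1$, and the Euler obstructions at the vertices are $1$, $1$ and $2-m$, see \cite[Section 5]{Nod}. Hence
\[
\delta=4m+4(m-2)+(4-m)=\tfrac74d-4 .
\]
For $m=1$ this is the Veronese surface.
\end{example}

Thus the best coefficient of $d$ in Theorem \ref{gap} lies between $3/2$ and $7/4$. We expect these weighted projective planes to be extremal.

\begin{conjecture}
A normal projective surface which is not ruled by lines has $\delta\geq\frac74d-4$.
\end{conjecture}

\section{Dual defective weighted projective spaces}

The dual defect of a variety $X\subset\p^N$ is $\defect X=N-1-\dim X^\vee$, where $\dim\emptyset=-1$. Dual defective toric varieties are described by Cayley structures, see \cite{CD}, \cite{Est}, \cite{FI}. We need only the following consequence of \cite{Est}, \cite{FI}: if the toric variety $X_A$ of a finite set $A$ of lattice points has positive defect, then some affine function takes exactly the two values $0$ and $1$ on $A$.

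Let $q_0,\dots,q_n$ be reduced weights, meaning that any $n$ of them have greatest common divisor $1$. Let $m$ be a multiple of $\lcm(q_0,\dots,q_n)$ such that $\cO(m)$ is very ample, and let $X$ be $\p(q_0,\dots,q_n)$ embedded by $|\cO(m)|$. Set $e_i=m/q_i$. Consider the graph on $\{0,\dots,n\}$ in which $i\neq j$ are adjacent when $\gcd(e_i,e_j)>1$, and let $c$ be the number of its connected components.

\begin{proposition}\label{wps}
The variety $X$ is the join of $c$ weighted projective spaces lying in independent linear subspaces, and $\defect X=c-1$. It is a cone if and only if $e_i=1$ for some $i$.
\end{proposition}

\begin{proof}
We have $X=X_A$ with $A=\{u\in\Z_{\geq0}^{n+1}\mid\sum u_i/e_i=1\}$. For a set $I$ of indices with complement $J$, put
\[
\lambda_I(u)=\sum_{i\in I}\frac{u_i}{e_i},\qquad e_I=\lcm(e_i\mid i\in I).
\]
We claim that $\lambda_I(A)\subset\{0,1\}$ if and only if $\gcd(e_I,e_J)=1$. On the lattice $\{u\in\Z^{n+1}\mid\lambda_I(u)+\lambda_J(u)=0\}$, the set of values of $\lambda_I$ is
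\[
\frac1{e_I}\Z\cap\frac1{e_J}\Z=\frac1{\gcd(e_I,e_J)}\Z .
\]
By very ampleness, this lattice is generated by the differences of points of $A$. Since $0\leq\lambda_I\leq1$ on $A$, with integer values at the vertices, the claim follows.

Thus $A$ is the disjoint union of the sets $A_I$ of points supported in $I$, where $I$ runs over the components. So $X$ is the join of the varieties $X_{A_I}\simeq\p(q_i\mid i\in I)$.

The convex hull of $A_I$ is a simplex. An affine function taking exactly the values $0$ and $1$ on $A_I$ must therefore be $\lambda_{I'}$, for a nonempty proper subset $I'\subset I$. By the claim this is impossible, since $I$ is connected. Hence $\defect X_{A_I}=0$.

The affine cone over $X^\vee$ is the product of the affine cones over the $X_{A_I}^\vee$. Each factor is a hypersurface in its own space, so the product has codimension $c$.

Finally, $X$ is a cone if and only if $X^\vee$ lies in a hyperplane. This happens exactly when some $X_{A_I}$ is a point, that is, when the graph has an isolated vertex $i$. In that case $e_i$ divides $q_j=m/e_j$ for all $j\neq i$, so $e_i=1$. Conversely, if $e_i=1$ then $i$ is isolated.
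\end{proof}

\begin{corollary}
Assume that one of the weights is $1$, or that the singularities of $X$ are isolated. If $X$ is defective, then it is a cone over a weighted projective space of lower dimension.
\end{corollary}

\begin{proof}
Suppose $X$ is defective and not a cone. Then the graph has at least two components, each with at least two vertices. Given an index $i$, choose $i'\neq i$ in the same component and $j$ in another. Then $e_j>1$ divides both $q_i$ and $q_{i'}$. So no weight is $1$, and $X$ is singular along a coordinate curve.
\end{proof}

\begin{example}
Consider $\p(2,2,3,3)$ with $m=\lcm(2,3)=6$. Every monomial of degree $6r$ is a product of monomials of degree $6$, so $\cO(6)$ is very ample. We have $(e_0,e_1,e_2,e_3)=(3,3,2,2)$ and $c=2$. The $3$-fold $X\subset\p^6$ is the join of a twisted cubic and a conic. It has defect $1$ and is not a cone, so it is a counterexample to the conjecture in \cite[Section 7]{Nod}.
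\end{example}

\end{document}
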